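# A short proof of the radial symmetry of large solutions in a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porretta and Véron proved that every solution of Δu = g(u) in a ball that tends to +∞ at the boundary is radial and increasing, provided g is locally Lipschitz, is positive and convex near +∞, and satisfies the Keller–Osserman condition. We give a proof that uses only the second derivative test and Hopf's maximum principle. It needs no auxiliary solutions, no uniqueness theorem, no blow-up rates and no gradient estimates.

## 1. Introduction

Let N ≥ 2, let B_R ⊂ ℝ^N be the open ball of radius R centred at 0, and let g: ℝ → ℝ be locally Lipschitz. A *large solution* is a function u ∈ C²(B_R) such that

$$
\Delta u=g(u)\ \text{ in } B_R,\qquad u(x)\to+\infty\ \text{ as } |x|\to R. \tag{1}
$$

**Theorem A** (Porretta–Véron [PV, Theorem 1.1]). *Suppose that g is positive and convex on some interval [a,∞) and satisfies the Keller–Osserman condition*

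$$
\int^\infty \frac{d\tau}{\sqrt{G(\tau)}}<\infty,\qquad G(\tau)=\int_a^\tau g .
$$

*Then every solution of (1) is radially symmetric, and ∂u/∂r > 0 in B_R∖{0}.*

We prove the following more general statement.

**Theorem B.** *The same conclusion holds whenever the locally Lipschitz function g is positive and nondecreasing on some interval [b,∞).*

*Theorem B implies Theorem A.* If g ≤ g(a) on [a,∞), then G grows at most linearly and the Keller–Osserman condition fails. So g(b) > g(a) for some b > a. By convexity, g is increasing on [b,∞). ∎

### Previous results and proofs

The symmetry of large solutions was conjectured by Brezis (see [PV]). McKenna, Reichel and Walter [MRW] proved it when g′/√G → ∞. The later proofs all use the moving plane method of Alexandrov, Serrin and Gidas–Ni–Nirenberg [GNN]. The difficulty lies where the plane meets the boundary sphere, since there both u and its reflection are infinite. It has been handled in three ways.

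* **Porretta and Véron [PV]** prove uniqueness of the large solution for an auxiliary convex increasing nonlinearity, and compare u with that solution. They then bound the tangential first derivatives of u, bound its tangential second derivatives from above, and deduce that ∂u/∂r → ∞. These estimates allow the planes to move.

* **Costin and Dupaigne [CD]** replace convexity by the assumption that g ∈ C¹ and g(τ) + Mτ is nondecreasing for some M. They construct radial large solutions above and below u. An asymptotic analysis of the radial ODE then gives, for any two large solutions,
$$
|u_1-u_2|\le C\int_{u_2}^\infty \frac{d\tau}{G(\tau)} .
$$
Finally they bound ∇(u₁ − u₂) and apply the moving plane theorem of [PV]. The ODE analysis was shortened by Costin, Dupaigne and Goubet [CDG].

* **Cortázar, Elgueta and García-Melián [CEG]** have the most general result I know. It allows, for instance, g(τ) + Mτ⁵ to be nondecreasing for large τ. They avoid gradient estimates for u by using a maximum principle in narrow domains. Their proof takes as input the existence of a radial large solution U ≥ u, the above estimate from [CD, CDG] for U − u, and the asymptotics of U′.

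The shortest route to Theorem A that I can assemble from these papers has three stages:

1. Construct radial large solutions that enclose u.
2. Analyse the radial ODE to show that their difference vanishes at the boundary.
3. Move the planes, without gradient estimates as in [CEG].

### What is new

The contribution is the proof; the statement of Theorem B is covered by [CEG]. **We remove stages 1 and 2.** In their place, Lemma 1 compares u *with itself* after a dilation of the harmonic radial coordinate, using a single second derivative test. The lemma uses no existence theory, elliptic estimates or ODE asymptotics, and neither G nor the Keller–Osserman integral appears in it. Stage 3 is then carried out with one quadratic weight. Sections 2 and 3 contain the whole proof.

Several of the devices have precedents. Comparing large solutions by scaling is classical for power nonlinearities (see for example [I]). Doubling the variables is familiar from the theory of viscosity solutions. Dividing by a positive superharmonic function is standard in the moving plane method [BN, CL]. The observation that a boundary estimate on differences of values can replace the gradient estimates of [PV] is due to [CEG].

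### The only result we quote

**Hopf's maximum principle** [GT, Lemma 3.4 and Theorem 3.5]. *Let w ∈ C²(Ω) satisfy w ≤ 0 and Δw = c(x)w in a connected open set Ω, with c locally bounded. If w ≢ 0, then w < 0 in Ω. Suppose in addition that D ⊂ Ω is a ball on which c is bounded, that w is C¹ up to ∂D, and that w(z) = 0 at some z ∈ ∂D. Then the derivative of w at z along the outer normal of D is positive.*

No sign condition on c is needed, because Δw − c⁺w = −c⁻w ≥ 0.

From now on g is as in Theorem B and u solves (1). Replacing u by u(R·) and g by R²g, we assume R = 1. We write B = B₁ and S = ∂B.

## 2. Comparing u with itself

**Lemma 1.** *There are r₀ ∈ (0,1) and C ≥ 0 such that*

$$
u(y)-u(x)\le C\,(1-|x|)\qquad\text{whenever } |y|\le|x| \text{ and } r_0\le |x|<1 .
$$

*Proof.* Introduce the variable $t=\int_r^1\rho^{1-N}d\rho$, so that t ↓ 0 corresponds to r ↑ 1. Put

$$
p(t)=r(t)^{N-1},\qquad v(t,\sigma)=u(r(t)\sigma)\quad(\sigma\in S).
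$$

Since $\partial_t=-r^{N-1}\partial_r$, equation (1) becomes

$$
v_{tt}=p(t)^2\,\big(g(v)-r^{-2}\Delta_S v\big), \tag{2}
$$

where Δ_S is the Laplace–Beltrami operator of S.

Fix T > 0 so small that 4(N−1)T < 1 and v ≥ b for 0 < t ≤ 3T. We have $p'=-(N-1)r^{N-2}p\ge-(N-1)p$. Hence

$$
\big((t+T)\,p(t)\big)'\ \ge\ \big(1-4(N-1)T\big)\,p(t)\ >\ 0\qquad\text{for } 0<t\le 3T. \tag{3}
$$

Choose A ≥ 0 such that AT is the oscillation of v on the compact set [T,3T] × S.

Let 1 < θ < 2. For 0 < t ≤ T define s = s(t) by

$$
s+T=\theta\,(t+T).
$$

Then t < s < 3T, so (3) gives θp(s) > p(t). We claim that

$$
Z(t,\sigma,\omega):=v(s(t),\omega)-v(t,\sigma)-At\ \le\ 0\qquad\text{on }(0,T]\times S\times S. \tag{4}
$$

At t = T this holds by the choice of A. As t → 0 we have Z → −∞ uniformly, because v(t,σ) → ∞ while s stays in [(θ−1)T, 3T]. So if (4) fails, Z attains a positive maximum at a point (t,σ,ω) with 0 < t < T.

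At that point ω maximizes v(s,·) and σ minimizes v(t,·), so

$$
\Delta_S v(s,\omega)\le 0\le\Delta_S v(t,\sigma).
$$

Also v(s,ω) > v(t,σ) ≥ b, so g(v(s,ω)) ≥ g(v(t,σ)) > 0. By (2),

$$
0\ \ge\ Z_{tt}=\theta^2v_{tt}(s,\omega)-v_{tt}(t,\sigma)\ \ge\ \theta^2p(s)^2\,g(v(s,\omega))-p(t)^2\,g(v(t,\sigma))\ >\ 0 .
$$

This contradiction proves (4).

Neither T nor A depends on θ. Let θ ↓ 1 in (4) and put r₀ = r(T). We obtain

$$
u(y)-u(x)\le At\le A\,r_0^{1-N}(1-r)\qquad\text{if } |x|=|y|=r\in[r_0,1).
$$

Finally, for such r, consider a point where u attains its maximum over {|y| ≤ r}. There u ≥ b, so Δu = g(u) > 0, and the point cannot be interior. Thus the maximum is attained on {|y| = r}, and the inequality extends to all |y| ≤ r. ∎

## 3. Proof of Theorem B

The function u attains a minimum m in B. Since g is locally Lipschitz, and nondecreasing on [b,∞), there is L > N such that

$$
g(\alpha)-g(\beta)\ge -L(\alpha-\beta)\qquad\text{for all }\alpha\ge\beta\ge m. \tag{5}
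$$

Put

$$
\delta=N/L,\qquad \psi(x)=1+\delta-|x|^2,\qquad K=\{x:\ |x|^2\le1-\delta\}.
$$

Then ψ ≥ δ in B, and K is a compact subset of B.

For 0 < λ < 1 and x = (x₁,x′), define

$$
x^\lambda=(2\lambda-x_1,x'),\qquad w_\lambda(x)=u(x^\lambda)-u(x),
$$

$$
\Sigma_\lambda=\{x\in B: x_1>\lambda\},\qquad H_\lambda=\{x\in B: x_1=\lambda\}.
$$

If x₁ ≥ λ, then $|x^\lambda|\le|x|$. So $w_\lambda$ is C² in a neighbourhood of $\Sigma_\lambda\cup H_\lambda$. There it satisfies

$$
\Delta w_\lambda=g(u(x^\lambda))-g(u(x))=c_\lambda(x)\,w_\lambda
$$

with $c_\lambda$ locally bounded. It vanishes on $H_\lambda$. Call λ *good* if $w_\lambda\le0$ in $\Sigma_\lambda$, and *bad* otherwise.

**Step 1.** *If λ is good, then $w_\lambda<0$ in $\Sigma_\lambda$, and $\partial_1w_\lambda=-2\,\partial_1u<0$ on $H_\lambda$.*

The reflection of e₁ = (1,0,…,0) lies in B, so $w_\lambda(x)\to-\infty$ as x → e₁. Hence $w_\lambda\not\equiv0$ in the convex set $\Sigma_\lambda$. Both claims follow from Hopf's maximum principle, with D a small ball tangent to $H_\lambda$ at the point in question.

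**Step 2.** *If λ is bad, there is a point of $\Sigma_\lambda\cap K$ at which $w_\lambda>0$ and $\nabla(w_\lambda/\psi)=0$.*

We have $w_\lambda=0$ on $H_\lambda$. By Lemma 1, $w_\lambda(x)\le C(1-|x|)$ for $x\in\Sigma_\lambda$ with |x| ≥ r₀. So the positive part of $w_\lambda/\psi$ tends to 0 at every point of $\partial\Sigma_\lambda$, including those where the plane meets the sphere.

Therefore $w_\lambda/\psi$ attains a maximum k > 0 at some $x\in\Sigma_\lambda$, and its gradient vanishes there. The function $w_\lambda-k\psi$ attains its maximum, 0, at the same point. By (5),

$$
-Lk\,\psi(x)=-Lw_\lambda(x)\le\Delta w_\lambda(x)\le k\,\Delta\psi(x)=-2Nk .
$$

Thus ψ(x) ≥ 2δ, which means that x ∈ K.

**Step 3.** *Every λ ∈ (0,1) is good.*

Suppose not, and let μ > 0 be the supremum of the bad values. By Step 2, μ ≤ √(1−δ) < 1. All λ ∈ (μ,1) are good, so μ is good by continuity.

Take bad values λₙ → μ, and let zₙ ∈ K be the points given by Step 2. A subsequence converges to a point z ∈ K, which lies in $\Sigma_\mu\cup H_\mu$. The points zₙ and their reflections stay in K, and u ∈ C¹(B). So we may pass to the limit:

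$$
w_\mu(z)\ge0,\qquad \nabla(w_\mu/\psi)(z)=0 .
$$

By Step 1, the inequality forces $z\in H_\mu$. Then $w_\mu(z)=0$, so the second relation gives $\nabla w_\mu(z)=0$. This contradicts Step 1.

**Conclusion.** Letting λ ↓ 0 gives u(−x₁,x′) ≤ u(x₁,x′) for x₁ > 0. Problem (1) is invariant under orthogonal maps, so the same holds with e₁ replaced by any unit vector e. Using both e and −e, we see that u is invariant under reflection in every hyperplane through 0. Hence u is radial. By Steps 1 and 3,

$$
\frac{\partial u}{\partial r}(\lambda e_1)=\partial_1u(\lambda e_1)>0\qquad\text{for all } 0<\lambda<1 .
$$

This proves Theorem B, and with it Theorem A. ∎

## 4. Remark: the theorem of Costin and Dupaigne

This section is not needed for Theorem A. One change in Lemma 1 also gives the symmetry theorem of [CD] for nonlinearities that are positive near +∞.

**Proposition.** *The conclusion of Theorem B holds if g is locally Lipschitz, g > 0 on [b,∞), and g(τ) + Mτ is nondecreasing on [b,∞) for some M.*

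*Proof.* Inequality (5) still holds for some L > N. Section 3 used the monotonicity of g only through (5) and through the fact that the bound in Lemma 1 tends to 0 as |x| → 1. So it suffices to prove Lemma 1 with the bound C√(1−|x|).

In the proof of that lemma, require also 4LT² < 1, and let A√T be the oscillation of v on [T,3T] × S. Suppose that

$$
k:=\sup_{(0,T]\times S\times S}\frac{v(s(t),\omega)-v(t,\sigma)}{\sqrt t}>A .
$$

The quotient is negative for small t and is at most A at t = T. So k is attained at a point with 0 < t < T. There Z = v(s,ω) − v(t,σ) − k√t attains its maximum, 0. The signs of Δ_S v are as before. Using (2), θp(s) > p(t), g(v(s,ω)) > 0, (5) and p ≤ 1, we get

$$
0\ge Z_{tt}\ge p(t)^2\big[g(v(s,\omega))-g(v(t,\sigma))\big]+\frac{k}{4t^{3/2}}\ge k\sqrt t\,\Big(\frac1{4t^2}-L\Big)>0 .
$$

This contradiction shows that k ≤ A. Now let θ ↓ 1 and finish as in Lemma 1. ∎
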